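\documentclass[12pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\Ha}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\ind}{\mathbf 1}

\begin{document}

\title{A Short Proof of the Superharmonic Solution of Impulse Control Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Christensen obtains the value and an optimal strategy of a
Markovian impulse control problem from the smallest superharmonic function that
no impulse can improve. We give a short, self-contained proof. The minimizer is
compared with a single function, obtained by stopping at a uniformly
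distributed level, and the layer cake formula shows that this function
satisfies the constraint. For bounded running rewards we recover the original
statement as it stands. For unbounded running rewards the statement needs two
corrections. We prove the corrected theorem and show by examples that both are
needed.
\end{abstract}

\textbf{Keywords:} impulse control; superharmonic functions; strong Markov
processes; layer cake formula\medskip

\textbf{Subject Classifications:} 49N25, 60G40.

\section{Introduction}
In an impulse control problem, a Markov process may be moved to new states at a
sequence of stopping times, and each move has a price. The classical theory
describes the value function by a quasi-variational inequality, see \cite{BL}
and \cite{OS}. For optimal stopping there is a description that needs no
smoothness: by a result going back to Dynkin \cite{Dy}, the value is the least
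superharmonic majorant of the reward, see \cite{PS}.

Christensen \cite{C} found the counterpart for impulse control. Suppose for the
moment that there is no running reward, and let $Mh(x)$ be the best value of
$h$, net of costs, that one impulse from $x$ can achieve. Let $h$ be the
smallest nonnegative $r$-superharmonic function with $Mh\le h$. Under
semicontinuity and growth conditions, \cite[Theorem 2.6]{C} states that $h$ is
the value function and that it is optimal to intervene on reaching
$D=\{h=Mh\}$. Belak, Christensen and Seifried \cite{BCS} later combined this
characterization with the stochastic Perron method, assuming a comparison
principle for the quasi-variational inequality.

The difficulty is to show that $h$ loses nothing, in discounted mean, before
$D$ is reached. Write $u_\lambda$ for the expected discounted value of $h$ at
the first entrance into $\{\lambda h\le Mh\}$. The proofs known to us, for
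impulse control \cite{C} and for stopping with unbounded rewards \cite{PS,KQ},
use a penalization method associated with Maingueneau \cite{Ma}. For each
$\lambda<1$ they form $\lambda h+(1-\lambda)u_\lambda$, verify the constraint
separately on the level set and on its complement, and then invoke minimality.

The purpose of this note is to show that one comparison function and one
formula suffice:
\[
 h\;\ge\;w:=\int_0^1u_\lambda\,d\lambda
 \;\ge\;\int_0^1h\,\ind_{\{\lambda h\le Mh\}}\,d\lambda
 \;=\;(Mh)^+\;\ge\;Mw .
\]
So $w$ satisfies the constraint, whence $w=h$ and $u_\lambda=h$ for all
$\lambda<1$ at once. Integration over level sets is familiar from Choquet's
theory of capacities \cite{Ch}, but we have not seen it used for this problem.
The level sets themselves and the passage $\lambda\nearrow1$ are taken from the
works just cited, and the final telescoping argument is the usual verification
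argument, as in \cite{OS}.

Section \ref{sec:theory} contains the proof, the result being Theorem
\ref{thm:main}. In Section \ref{sec:disc} we compare it with the earlier proof
and give the examples that force two corrections when the running reward is
unbounded. We also treat the converse statement \cite[Theorem 2.3]{C} there.
All references to \cite{C} are to its arXiv version.

\section{General theory}\label{sec:theory}
We work in the setting of \cite{C}. Let $X$ be a c\`adl\`ag, quasi
left-continuous strong Markov process on a locally compact separable metric
space $E$. It is realized on the canonical space, with laws $\Pro_x$, shifts
$\theta_t$ and the usual augmented filtration. Fix a discount rate $r>0$, a
measurable running reward $f:E\to\R$, sets $\A(x)\ni x$ of permitted targets,
and a measurable cost $K:E\times E\to\R$ with $K(x,x)=0$.

A \emph{strategy} $S=(\tau_n,\gamma_n)_{n\ge1}$ moves the process at the finite
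time $\tau_n$ from its current position $\xi_n$ (written $X_{\tau_n,-}$ in
\cite{C}) to $\gamma_n\in\A(\xi_n)$. Under the controlled law $\Pro^S_x$ we put
$\tau_0=0$ and $\gamma_0=x$. Given the history up to and including the
$(n-1)$st impulse, the process moves as under $\Pro_{\gamma_{n-1}}$, the
duration $\tau_n-\tau_{n-1}$ is a stopping time of this motion, and $\xi_n$ is
its endpoint. The strategy is \emph{admissible} if $\tau_n\nearrow\infty$. As
in \cite{C}, we assume for all $x$ and all admissible $S$ that
\begin{equation}\label{eq:standing}
 \E_x^S\Big(\int_0^\infty e^{-rs}|f(X_s)|\,ds
 +\sum_{n\ge1}e^{-r\tau_n}K^-(\xi_n,\gamma_n)\Big)<\infty .
\end{equation}
The reward and the value function are
\[
 J(x,S)=\E_x^S\Big(\int_0^\infty e^{-rs}f(X_s)\,ds
 -\sum_{n\ge1}e^{-r\tau_n}K(\xi_n,\gamma_n)\Big),\qquad
 v(x)=\sup_{S\text{ adm.}}J(x,S).
\]

Call a stopping time $\sigma$ \emph{finite} if it is finite $\Pro_x$-a.s.\ for
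all $x$, and then put $P_\sigma w(x)=\E_xe^{-r\sigma}w(X_\sigma)$. A measurable
$w\ge0$ is \emph{$r$-superharmonic} if $P_\sigma w\le w$ for all finite
$\sigma$. By the strong Markov property, the resolvent
$\bar f(x)=\E_x\int_0^\infty e^{-rs}f(X_s)\,ds$ satisfies
\begin{equation}\label{eq:res}
 P_\sigma\bar f(x)=\bar f(x)-\E_x\int_0^\sigma e^{-rs}f(X_s)\,ds .
\end{equation}
With $\sup\emptyset=-\infty$, define
\begin{align*}
 Mw(x)&=\sup_{y\in\A(x)\setminus\{x\}}\big(w(y)-K(x,y)\big),\\
 \Ha&=\big\{h:E\to[0,\infty)\ \big|\ h\text{ is $r$-superharmonic},\
 M(h+\bar f)\le h+\bar f\big\}.
\end{align*}
For a closed set $F$ let $\sigma_F=\inf\{t\ge0:X_t\in F\}$. The routine
measurability properties of $\sigma_F$ are checked in Appendix \ref{app}. We
abbreviate lower and upper semicontinuous to lsc and usc.

The first lemma is classical. We include its proof to show that no potential
theory is needed.

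\begin{lem}\label{lem}
Let $h\in\Ha$ be such that $h+\bar f$ is nonnegative and lsc. For finite
stopping times the following holds.
\begin{enumerate}[(i)]
\item If $\rho_k\searrow\rho$, then $P_\rho h\le\liminf_kP_{\rho_k}h$.
\item If $\sigma\le\rho$, then $P_\rho h\le P_\sigma h$.
\item If $F$ is closed and $\sigma_F$ is finite, then $P_{\sigma_F}h$ is
$r$-superharmonic.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $h+\bar f$ in place of $h$ this is Fatou's lemma, and
$P_{\rho_k}\bar f\to P_\rho\bar f$ by \eqref{eq:res}.

(ii) Along the times $t=\sigma+j2^{-k}$, $j=0,1,\dots$, the process
$e^{-rt}h(X_t)$ is a nonnegative supermartingale. Let $\rho_k$ be the first of
these times that is at least $\rho$. Optional sampling in discrete time gives
$P_{\rho_k}h\le P_\sigma h$, and (i) applies.

(iii) Since $\sigma+\sigma_F\circ\theta_\sigma\ge\sigma_F$, the strong Markov
property and (ii) give
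$P_\sigma P_{\sigma_F}h=P_{\sigma+\sigma_F\circ\theta_\sigma}h\le P_{\sigma_F}h$.
\end{proof}

Next comes the verification step. For a strategy $S$, let $S^n$ be the
admissible strategy that carries out the first $n$ impulses of $S$ and
afterwards leaves the process alone (formally, it makes trivial shifts at times
$\tau_n+1,\tau_n+2,\dots$).

\begin{prop}\label{prop:ver}
Let $\bar f\ge0$, $h\in\Ha$ and $\bar v=h+\bar f$.
\begin{enumerate}[(i)]
\item We have $v\le\bar v$.
\item Let $T$ be a finite stopping time with $P_Th=h$. Let $S$ be an admissible
strategy that uses $T$ as its waiting time before every impulse and satisfies
$\bar v(\gamma_n)=\bar v(\xi_n)+K(\xi_n,\gamma_n)$ for all $n\ge1$. Then
\[
 J(x,S^n)=\bar v(x)-\E^S_xe^{-r\tau_n}h(\gamma_n),\qquad
 J(x,S)=\bar v(x)-\lim_{n}\E^S_xe^{-r\tau_n}\bar v(\gamma_n).
\]
\end{enumerate}
\end{prop}

\begin{proof}
For any admissible $S$ put
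\[
 J_n=\E_x^S\Big(\int_0^{\tau_n}e^{-rs}f(X_s)\,ds
 -\sum_{k=1}^ne^{-r\tau_k}K(\xi_k,\gamma_k)\Big).
\]
By \eqref{eq:standing}, $J_n\to J(x,S)$ in $[-\infty,\infty)$. From $h\in\Ha$
and \eqref{eq:res}, applied conditionally on the history, we get
\begin{align*}
 \E^S_xe^{-r\tau_n}\bar v(\xi_n)
 &\le\E^S_xe^{-r\tau_{n-1}}\bar v(\gamma_{n-1})
 -\E^S_x\int_{\tau_{n-1}}^{\tau_n}e^{-rs}f(X_s)\,ds,\\
 \bar v(\gamma_n)&\le\bar v(\xi_n)+K(\xi_n,\gamma_n).
\end{align*}
An induction, in which only terms in $(-\infty,\infty]$ are added, yields
\begin{equation}\label{eq:tele}
 \E^S_xe^{-r\tau_n}\bar v(\gamma_n)\le\bar v(x)-J_n .
\end{equation}
The left side is nonnegative, so (i) follows. In case (ii) both inequalities
above are equalities, and hence so is \eqref{eq:tele}. Letting $n\to\infty$
gives the formula for $J(x,S)$. The other formula follows from
$J(x,S^n)=J_n+\E_x^Se^{-r\tau_n}\bar f(\gamma_n)$, where the last term is
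finite by \eqref{eq:standing} for $S^n$.
\end{proof}

We can now prove the theorem of \cite{C}. Its wording is compared with the
original in the two remarks after the proof.

\begin{thm}\label{thm:main}
Let $\bar f$ be nonnegative and lsc, and let $h$ be the pointwise minimizer of
$\Ha$. Suppose that $\bar v=h+\bar f$ is lsc, that $M\bar v$ is usc, and that
$g=M\bar v-\bar f$ satisfies
\begin{equation}\label{eq:int}
 \E_x\sup_{t\ge0}e^{-rt}g^+(X_t)<\infty,\qquad x\in E.
\end{equation}
Suppose that the entrance time of $D=\{\bar v=M\bar v\}$ is finite, and that
$\phi:D\to E$ is measurable with $\phi(x)\in\A(x)$ and
$M\bar v(x)=\bar v(\phi(x))-K(x,\phi(x))$. Finally, suppose that
\[
 \tau_n=\inf\{t>\tau_{n-1}:X_t\in D\},\qquad\gamma_n=\phi(\xi_n)
\]
defines an admissible strategy $S$ with $\E^S_xe^{-r\tau_n}h(\gamma_n)\to0$ for
all $x$. Then $v=\bar v$, and
\begin{equation}\label{eq:gap}
 v(x)-J(x,S)=\lim_{n\to\infty}\E_x^Se^{-r\tau_n}\bar f(\gamma_n).
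\end{equation}
Thus $S$ is optimal if and only if this limit vanishes. In particular, $S$ is
optimal if $\bar f$ is bounded.
\end{thm}

\begin{proof}
We have $g\le h$ and $D=\{g=h\}$. For $0<\lambda<1$ the set
$D_\lambda=\{\lambda h\le g\}$ is closed, because
$\lambda h-g=\lambda\bar v+(1-\lambda)\bar f-M\bar v$ is lsc. These sets
decrease to $D$ as $\lambda\nearrow1$, so their entrance times $\sigma_\lambda$
increase and are at most $\sigma_D$.
\begin{enumerate}[(a)]
\item By Lemma \ref{lem}, the functions $u_\lambda=P_{\sigma_\lambda}h$ are
$r$-superharmonic and decrease in $\lambda$. Their average
$w=\int_0^1u_\lambda\,d\lambda$ is a pointwise limit of Riemann sums, so it is
measurable and, by Fatou's lemma, $r$-superharmonic. Integrating
$h\ind_{D_\lambda}\le u_\lambda\le h$ over $\lambda$ gives $g^+\le w\le h$.
Therefore
\[
 M(w+\bar f)\le M\bar v=g+\bar f\le w+\bar f ,
\]
that is, $w\in\Ha$. Minimality forces $w=h$. By monotonicity in $\lambda$, this
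means $u_\lambda=h$ for every $\lambda<1$.

\item Let $\lambda\nearrow1$ along a sequence and put
$\sigma=\lim\sigma_\lambda\le\sigma_D$. By quasi left-continuity,
$X_{\sigma_\lambda}\to X_\sigma$ a.s. Hence $X_\sigma$ lies in each of the
closed sets $D_\lambda$, and $\sigma=\sigma_D$. Since $g$ is usc,
\eqref{eq:int} and the reverse Fatou lemma give
\[
 h=\lim\lambda P_{\sigma_\lambda}h\le\limsup P_{\sigma_\lambda}g
 \le P_{\sigma_D}g=P_{\sigma_D}h\le h .
\]

\item The waiting time of $S$ is $T=\inf\{t>0:X_t\in D\}$. For $s>0$ we have
$T\le s+\sigma_D\circ\theta_s$. So $T$ is finite, and
$P_Th\ge P_sP_{\sigma_D}h=P_sh$ by Lemma \ref{lem}(ii) and (b). Letting
$s\searrow0$, Lemma \ref{lem}(i) yields $P_Th=h$. As $D$ is closed,
$\xi_n\in D$, and Proposition \ref{prop:ver}(ii) applies to $S$. It gives
$J(x,S^n)\to\bar v(x)$, which together with Proposition \ref{prop:ver}(i)
proves $v=\bar v$. The formula for $J(x,S)$ now becomes \eqref{eq:gap}.\qedhere
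\end{enumerate}
\end{proof}

\begin{rem}\label{rem:corr}
Theorem \ref{thm:main} corrects \cite[Theorem 2.6]{C} in two places. First, the
limit in \eqref{eq:gap} does not appear there, because the proof of
\cite[Lemma 2.1]{C} asserts that it is always zero. Second, the integrability
condition is printed there for $|M(\bar v-\bar f)|=|Mh|$, although the proof
applies it to $M\bar v-\bar f=g$. Subsections \ref{sub:tail} and \ref{sub:int}
show that the optimality of $S$ can fail if either correction is omitted. If
$\bar f$ is bounded, the limit is zero and $g\le Mh+\sup\bar f$, so the
printed statement follows without change.
\end{rem}

\begin{rem}\label{rem:tri}
In \cite{C} it is also assumed that for each $y\in\A(x)\setminus\{x\}$ there is
an $\epsilon>0$ with
\begin{equation}\label{eq:tri}
 \A(y)\subseteq\A(x),\qquad
 K(x,y)+K(y,z)\ge K(x,z)+\epsilon\quad\text{for }z\in\A(y)\setminus\{y\}.
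\end{equation}
(The case $z=y$ has to be left out, as $K(y,y)=0$.) We did not use this. Its
role is to keep the impulses of $S$ apart. Indeed, for $x\in D$,
$y=\phi(x)\ne x$ and $z$ as above,
$\bar v(z)-K(y,z)\le\bar v(x)+K(x,y)-\epsilon=\bar v(y)-\epsilon$. So $y$ lies
outside the closed set $D$, and $\tau_{n+1}>\tau_n$ for $n\ge1$. Under
\eqref{eq:tri}, the theorem therefore holds whether or not simultaneous
impulses are permitted.
\end{rem}

\section{Discussion and examples}\label{sec:disc}

\subsection{Comparison with the earlier proof}
The longest part of the proof of \cite[Theorem 2.6]{C} is the penalization
step. It uses a family of interpolated functions, the convexity of $M$, a case
distinction and a cancellation. Step (a) replaces all of this by one
integration and the monotonicity of $M$. One could instead use the well-known
link to the stopping problem with reward $g$ and quote \cite[Chapter 1]{PS},
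but the penalization argument is then contained in the quoted theorem.

Three further ingredients of \cite{C} are no longer needed. The series
representation of the reward \cite[Lemma 2.1]{C} gives way to the finite
inequality \eqref{eq:tele}. The conditions \eqref{eq:tri} and
\cite[Proposition 2.5]{C} do not enter the proof. The facts quoted from the
general theory of superharmonic functions reduce to Lemma \ref{lem}, which does
not need the right-continuity of $h(X_t)$. Step (b), in contrast, is the
classical limit argument, and we claim no improvement there.

\subsection{Example: A reward that is postponed forever}\label{sub:tail}
Let $E=(0,\infty)\times\R/2\pi\mathbb Z$, and let $X=(Y,A)$ be the
deterministic motion
\[
 \dot A=1,\qquad\dot Y=(r-\kappa(A))Y,\qquad\kappa(a)=(\sin a)^- .
\]
Put $f(y,a)=\kappa(a)y$. Thus $Y$ is an account that earns interest and pays
dividends during the second half of each period. Let
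$\A(y,a)=\{(y,a),(y,0),(y,1)\}$, and let every nontrivial shift from $(y,a)$
cost $c(a)=1+\cos a$. Then \eqref{eq:tri} holds with $\epsilon=1$.

Under every strategy, $d(e^{-rt}Y_t)=-e^{-rt}f(X_t)\,dt$. This gives
\eqref{eq:standing} and $v(y,a)=\bar f(y,a)=y$. Since $M\bar f=\bar f-c$, the
minimizer of $\Ha$ is $h=0$. Moreover, $g=Mh=-c$ is bounded and continuous, and
$D=\{a=\pi\}$. With $\phi(y,\pi)=(y,0)$, all hypotheses of
\cite[Theorem 2.6]{C} and of Theorem \ref{thm:main} hold.

Starting from $(y,0)$, however, $S$ resets the clock at the times $n\pi$ and
never receives a dividend. Its reward is $0$, and both sides of \eqref{eq:gap}
equal $y>0$.

\subsection{Example: The integrability condition}\label{sub:int}
Let $r=1$. The discrete space $E$ consists of the numbers
$y\in N=\{1,4,16,\dots\}$, a copy $y'$ of each of them, and three states
$0,a,b$. The state $0$ is absorbing, and all others are left at rate one. From
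$y\in N$ the chain jumps to $4y$ or to $0$ with equal probabilities, and from
$y'$, $a$ and $b$ it jumps to $0$. Let $f(y')=2y$ and $f=0$ elsewhere, so that
$\bar f(y')=y$ and $\bar f=0$ elsewhere. Shifts to $a$ and $b$ are permitted
everywhere, and $y\in N$ may also be shifted to $y'$. A nontrivial shift costs
$1$, except that shifts from $0$ are free. Again \eqref{eq:tri} holds with
$\epsilon=1$.

Put $h(y)=y$ on $N$ and $h=0$ elsewhere. Then $e^{-t}h(X_t)$ is a nonnegative
martingale. Since at most one shift $y\to y'$ can ever be made, optional
sampling gives \eqref{eq:standing} and the finiteness of $v$. For
$\bar v=h+\bar f$ we find $M\bar v(y)=y-1$ on $N$, $M\bar v(0)=0$, and
$M\bar v=-1$ elsewhere. Hence $h\in\Ha$ and $D=\{0\}$. Every $w\in\Ha$
satisfies $w\ge h-1$, and so $w\ge P_tw\ge h-e^{-t}$ for all $t$. Thus $h$ is
the minimizer.

Take $\phi(0)=a$. The function $Mh$ is bounded, all hypotheses printed in
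\cite[Theorem 2.6]{C} hold, and $\bar f(\gamma_n)=0$ for $n\ge1$. Yet
$J(4,S)=0$, while an immediate shift to $4'$ earns $3$. So $g$ cannot be
replaced by $Mh$ in \eqref{eq:int}.

\subsection{Connection to the converse statement}
Theorem \ref{thm:main} starts from the minimizer of $\Ha$. The independent
result \cite[Theorem 2.3]{C} starts from $v$, and states that $v-\bar f$ is the
minimizer whenever $v$ is measurable. Its proof identifies the supremum
defining $v$ with an essential supremum. In other words, it uses that for every
probability measure $\mu$ on $E$ there are admissible $S_1,S_2,\dots$ with
\begin{equation}\label{eq:ess}
 v=\sup_kJ(\cdot,S_k)\quad\mu\text{-a.e.}
\end{equation}
This holds in both cases in which \cite{C} verifies the measurability of $v$:
when an optimal strategy exists and, by Lindel\"of's theorem, when all
$J(\cdot,S)$ are lsc. Given \eqref{eq:ess}, the directed families and monotone
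limits of \cite{C} can be replaced by the familiar choice of the first nearly
optimal strategy.

\begin{prop}
Let simultaneous impulses be permitted. If $\bar f\ge0$ and $v$ is finite,
measurable and satisfies \eqref{eq:ess}, then $v-\bar f$ is the pointwise
minimizer of $\Ha$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:ver}(i), we only need $v-\bar f\in\Ha$. Never
intervening shows $v\ge\bar f$. Shifting at once and then following an
arbitrary strategy shows $v\ge Mv$. Now fix $x$, a finite stopping time
$\sigma$ and $\epsilon>0$, and let $\mu$ be the law of $X_\sigma$ under
$\Pro_x$. Wait until $\sigma$ and then follow the first $S_k$ with
$J(X_\sigma,S_k)>v(X_\sigma)-\epsilon$, or $S_1$ if there is none. By
\eqref{eq:res}, this strategy shows
$v(x)\ge\bar f(x)+P_\sigma(v-\bar f)(x)-\epsilon$.
\end{proof}

Neither $\bar f\ge0$ nor \eqref{eq:ess} is listed in \cite[Theorem 2.3]{C}, but
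neither can simply be deleted. For the first, replace $f$ by $-f$ in Subsection
\ref{sub:tail}. Then $v=0$ for $a\in[0,\pi]$. Elsewhere, one either waits for
the end of the period or resets the clock after a waiting time, which may be
taken rational. So $v$ is a countable supremum of rewards. The minimizer of
$\Ha$ is still $0$, but $(v-\bar f)(y,0)=y$.

For the second, let $E=[0,1]\cup\{o,a,b\}$ and $f=0$. From $o$ the process
jumps at rate one to a uniform point of $[0,1]$, and all other states are
absorbing. Split $[0,1]$ into two sets $B_a$ and $B_b$ of inner Lebesgue
measure zero. The only nontrivial shifts lead from $B_a$ to $a$ and from $B_b$
to $b$, and $K=-1$ on $[0,1]\times\{a,b\}$. If a strategy started at $o$
reached $a$ with positive probability, Lusin's theorem on the path space would
give a compact subset of $B_a$ of positive measure. The same applies to $b$.
Hence $v=\ind_{[0,1]}$, which is measurable but not $r$-superharmonic.

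\appendix
\section{On the measurability of entrance times}\label{app}
Let $F$ be closed, and let $\rho_k$ be the entrance time of its open
$1/k$-neighbourhood. By right-continuity, $\rho_k$ is an infimum over rational
times. It is therefore a stopping time and a Borel function of the path, and so
is $\rho=\lim_k\rho_k\le\sigma_F$. On $\{\rho<\infty\}$, quasi left-continuity
gives $X_\rho=\lim_kX_{\rho_k}\in F$ a.s. Hence $\sigma_F=\rho$ $\Pro_x$-a.s.\
for every $x$. Consequently $\sigma_F$ is a stopping time, and if it is finite,
$P_{\sigma_F}h$ is measurable for every measurable $h\ge0$. The time
$\inf\{t>0:X_t\in F\}$ is the decreasing limit of $s+\sigma_F\circ\theta_s$ as
$s\searrow0$, so it is a stopping time as well.

\end{document}
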